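\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\cg}{\mathcal G}
\newcommand{\bd}{\partial\mathcal G}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\ex}{\mathbb E}
\newcommand{\wH}{\widetilde H}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\cone}{\operatorname{Cone}}
\newcommand{\vcd}{\operatorname{vcd}}
\newenvironment{parts}{\begin{enumerate}[\upshape(1)]}{\end{enumerate}}

\begin{document}

\title{Random graph products of finite groups have Menger boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

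\begin{abstract}
Davis and Kahle showed that a graph product of finite groups over $G(n,p)$ is, with high probability, a rational duality group of dimension $k+1$ when $n^{-1/k+\epsilon}\le p\le n^{-1/(k+1)-\epsilon}$. This says that the rational cohomology of its boundary is concentrated in degree $k$. We determine the boundary itself. For $k=1$ and $k\ge3$, every CAT(0) boundary of the group is the $k$-dimensional Menger compactum. For $k=2$ this is false. For $k\ge3$ we find the exact range of $p$ in which the conclusion holds. For every $k\ge1$ we also find the exact range in which the group is a virtual duality group over $\zz$.

\smallskip\noindent\textbf{AMS classification numbers.} Primary: 05C80, 20F55, 20F65. Secondary: 20J06, 54F15, 57M07.
\end{abstract}

\section*{Introduction}

Let $G$ be a graph on $[n]=\{1,\dots,n\}$ and let $\Gamma_1,\Gamma_2,\dots$ be nontrivial finite groups. The \emph{graph product} $\cg$ is generated by $\Gamma_1,\dots,\Gamma_n$, subject only to the requirement that $\Gamma_s$ and $\Gamma_t$ commute for each edge $st$. If every $\Gamma_s$ has order $2$, then $\cg$ is a right-angled Coxeter group. Much of the topology of $\cg$ is governed by the \emph{flag complex} $X$, whose simplices are the cliques of $G$. We take $G\sim G(n,p)$, so that the edges are present independently with probability $p=p(n)$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$.

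A \emph{CAT(0) boundary} $\bd$ is the visual boundary of a proper CAT(0) space on which $\cg$ acts properly and cocompactly by isometries. A right-angled building provides one such space. In general a group can have CAT(0) boundaries which are not homeomorphic \cite{ck}. For each of them, however, the reduced \v Cech cohomology in degree $i$ is $H^{i+1}(\cg;\zz\cg)$. The group $\cg$ is a \emph{virtual duality group} of dimension $k+1$ if $H^*(\cg;\zz\cg)$ is torsion-free and concentrated in degree $k+1$. It is a \emph{rational duality group} of that dimension if $H^*(\cg;\qq\cg)$ is concentrated there.

Davis and Kahle \cite{dk} proved that $\cg$ is w.h.p.\ a rational duality group of dimension $k+1$ when
\begin{equation}\label{e:dk}
n^{-1/k+\epsilon}\le p\le n^{-1/(k+1)-\epsilon}.
\end{equation}
Their proof extends Kahle's vanishing theorem for $X$ \cite{k14}. It rests on Garland's method, which gives no information about torsion. Above degree $k$, the integral homology of $X$ is controlled by the collapsibility theorems of Malen \cite{malen} and Newman \cite{newman}. Below degree $k$, Mehta \cite{mehta} has recently shown that w.h.p.\ $H_1(X;\zz)=0$ for $p\ge n^{-1/2+\epsilon}$ and $H_2(X;\zz)=0$ for $p\ge n^{-2/7+\epsilon}$, and has improved the connectivity bounds of \cite{k09}.

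The theorem of \cite{dk} is a statement about the rational cohomology of $\bd$. Here we identify $\bd$ up to homeomorphism. Let $\mu^k$ be the universal $k$-dimensional Menger compactum. The Menger curve $\mu^1$ is the boundary of a random group in Gromov's density model \cite{dgp}, and of some nonhyperbolic Coxeter groups \cite{hhs}. Dymara and Osajda \cite{do} realized $\mu^2$ and $\mu^3$ as boundaries of right-angled hyperbolic buildings. We know of no earlier group with boundary $\mu^k$ for $k\ge4$.

In \S\ref{s:bd} we give a condition on a graph which forces $\bd\cong\mu^k$, together with some obstructions. In \S\ref{s:flag} we prove the required facts about random flag complexes. The two are combined in \S\ref{s:main}, with the following outcome.

\begin{Theorem}\textup{(cf.\ Theorem~\ref{t:threshold}\,(2)).}
Fix $k\ge3$ and let $p\to0$. Then w.h.p.\ every CAT(0) boundary of $\cg$ is homeomorphic to $\mu^k$ if and only if
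\[
np^{k+1}\to0\qquad\text{and}\qquad np^k-\tfrac{k+1}2\log n-\tfrac{3k-1}2\log\log n\to\infty .
\]
\end{Theorem}

The same statement holds for $k=1$ if all $\Gamma_s$ have order at least $3$. For right-angled Coxeter groups with $k=1$, the coefficient of $\log\log n$ is $2$, and this coefficient suffices for arbitrary $\Gamma_s$. Dimension $2$ is an exception: for $k=2$ and $p$ as in \eqref{e:dk}, w.h.p.\ $\bd$ is not simply connected (Theorem~\ref{t:two}).

A Menger boundary implies duality over $\zz$. Duality itself holds for $k=2$ as well, and for $k\ge3$ it begins strictly earlier.

\begin{Theorem}\textup{(cf.\ Theorem~\ref{t:threshold}\,(1)).}
Fix $k\ge1$ and let $p\to0$. Then $\cg$ is w.h.p.\ a virtual duality group of dimension $k+1$ if and only if
\[
np^{k+1}\to0\qquad\text{and}\qquad np^k-\tfrac{k+1}2\log n-\tfrac{k+1}2\log\log n\to\infty .
\]
The range for rational duality is the same.
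\end{Theorem}

Both lower thresholds have local explanations (Theorem~\ref{t:local}). Duality begins when every $k$-clique has two common neighbors. For $k\ge3$, the boundary becomes $\mu^k$ when every $k$-clique has $k+1$ of them.

\section{Boundaries of graph products}\label{s:bd}

In this section $G$ is a fixed finite graph with clique number $\kappa$, and $k\ge1$. Constants may depend on $G$ and on the $\Gamma_s$. We write $N(S)$ for the set of common neighbors of a vertex set $S$, and $\cg_S$ for the subgroup generated by the $\Gamma_s$ with $s\in S$. For a simplicial complex $K$, the full subcomplex on $W$ is $K[W]$, and $K-\sigma$ is the full subcomplex on the vertices outside $\sigma$. The empty set counts as a simplex. Homology has integer coefficients unless others are shown.

\subsection{The building and its compactifications}

The facts in the next three paragraphs are standard; see \cite{dbook,genevois,green}.

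A \emph{letter} of \emph{type} $s$ is a nontrivial element of $\Gamma_s$. A shortest word for $g\in\cg$ is called \emph{reduced}, and $|g|$ denotes its length. Two reduced words for $g$ differ by swaps of consecutive letters whose types are adjacent. The types of the letters in which a reduced word for $g$ can end form a simplex $\In(g)$. Appending a letter keeps the word reduced exactly when its type lies outside $\In(g)$.

The building $B$ is the universal cover of the polyhedral product
\[
\Big\{(t_s)\in\prod_s\cone\Gamma_s:\{s:t_s\notin\Gamma_s\}\in X\Big\}.
\]
It is a CAT(0) cube complex on which $\cg$ acts properly and cocompactly. It is a union of \emph{blocks}, one for each coset $g\cg_\rho$ with $\rho\in X$. Such a block has \emph{type} $\rho$ and is a copy of $\prod_{s\in\rho}\cone\Gamma_s$. The blocks of empty type are the elements of $\cg$. Each coset $g\cg_\rho$ has a unique shortest element $y$, characterized by $\In(y)\cap\rho=\emptyset$. We denote its block by $c(y,\rho)$ and call $|y|$ the \emph{level} of the block. The faces of $c(y,\rho)$ are the blocks $c(yx,\rho')$ with $\rho'\subseteq\rho$ and $x\in\cg_{\rho-\rho'}$. A block $c$ is the cone on the union $\partial c$ of its proper faces, and $\partial c$ is homeomorphic to the join of the sets $\Gamma_s$, $s\in\rho$.

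A block $c$ of type $\rho\ne\emptyset$ lies in a product $c\times B_{N(\rho)}\subseteq B$, where $B_S$ is the building of $\cg_S$. The set $(c-\partial c)\times B_{N(\rho)}$ is open in $B$. Put
\[
Z(c)=\{\text{cone point}\}\times B_{N(\rho)}.
\]
For $\rho=\{s\}$ this is a \emph{wall} of type $s$. Walls are connected and separate $B$. Distinct walls which meet have adjacent types. The walls separating $g$ from $g'$ correspond bijectively to the letters of a reduced word for $g^{-1}g'$.

Let $B^k$ be the union of the blocks of dimension at most $k$. Any union of blocks $E$ is obtained from $E\cap B^k$ by coning off $(k-1)$-connected subcomplexes. So if $E$ is $(k-1)$-connected, then so is $E\cap B^k$. Apply this to single blocks and use cellular approximation. It follows that \emph{every map from a locally finite polyhedron of dimension at most $k$ to $B$ lies within a uniformly bounded distance of a map to $B^k$}.

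From now on, fix a proper CAT(0) space $B'$ with a proper cocompact isometric action of $\cg$, and let $\bd$ be its boundary. We map $\cg$ to $B'$ by an orbit map.

\begin{proposition}\label{p:known}\hfil
\begin{parts}
\item \textup{(\cite{b96,gm})} There is a compact metric absolute retract $\bar B=B\cup\bd$ in which $\bd$ is a $Z$-set. A sequence in $\cg$ converges to $\xi\in\bd$ in $\bar B$ exactly when it does so in $B'\cup\bd$. Uniformly bounded subsets of $B$ which leave every compact set have diameters tending to $0$ in $\bar B$.
\item \textup{(\cite{b96,bm})} $\dim\bd=\vcd\cg-1$, and the reduced \v Cech cohomology of $\bd$ in degree $i$ is $H^{i+1}(\cg;\zz\cg)$.
\item \textup{(\cite{ddjmo})} $H^{i+1}(\cg;\zz\cg)\cong\bigoplus_{\sigma\in X}\wH^i(X-\sigma)\otimes\Omega_\sigma$, where the $\Omega_\sigma$ are nonzero free abelian groups.
\end{parts}
\end{proposition}

In particular, if $\bd\cong\mu^k$, then $\cg$ is a rational duality group of dimension $k+1$.

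\begin{lemma}\label{l:two}
If $\cg$ is a rational duality group of dimension $k+1$, then every $k$-clique has at least two common neighbors.
\end{lemma}

\begin{proof}
We claim that $\wH_i(\Lk\rho-\sigma;\qq)=0$ for $i<k-|\rho|$ whenever $\rho$ and $\sigma$ are disjoint and $\rho\cup\sigma\in X$. For $\rho=\emptyset$ this follows from Proposition~\ref{p:known}\,(3). Otherwise take $v\in\rho$, put $K=\Lk(\rho-v)-\sigma$, and apply induction to the exact sequence
\[
\wH_{i+1}(K;\qq)\to\wH_i(\Lk\rho-\sigma;\qq)\to\wH_i(K-v;\qq).
\]
If $|\rho|=k$ and $|N(\rho)|\le1$, then the choice $\sigma=N(\rho)$, $i=-1$ contradicts the claim.
\end{proof}

\subsection{Limits of infinite words}

A set of letters of a reduced word is a \emph{chain} if no sequence of swaps changes their order. The walls of a chain are disjoint, and each separates $1$ and the earlier walls from the later ones.

Suppose $G$ is not complete. Call an infinite reduced word $yw$ \emph{$M$-spread beyond $y$} if $w$ contains a chain with the following property. For each pair $u,u'$ of distinct nonadjacent vertices, any $M$ consecutive letters of $w$ include a letter of the chain whose type is not in $N(\{u,u'\})$. Such a word is also $M$-spread beyond every longer prefix. The next proof uses separated walls in the manner of Charney and Sultan \cite{cs}.

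\begin{lemma}\label{l:spread}
Fix $M$.
\begin{parts}
\item There is a function $\varepsilon(r)\to0$ such that, if $yw$ is $M$-spread beyond $y$, then all its longer prefixes lie within $\varepsilon(|y|)$ of $y$ in $\bar B$. In particular, the prefixes converge to a point of $\bd$.
\item If two such words have the same limit, then the numbers of occurrences of any letter in their prefixes of length $r$ differ by $O(\sqrt r)$.
\end{parts}
\end{lemma}

\begin{proof}
Let $z$ be a prefix longer than $y$. We claim that the geodesic $[1,z]$ in $B'$ passes within $O(1+\sqrt{|y|})$ of $y$. We may assume that $|y|$ is large and that $|z|\ge|y|+M$. The geodesic stays close to a path in the Cayley graph which is a quasi-geodesic with uniform constants.

Choose letters $a_1,\dots,a_m$ of the chain in $z$, with between $M$ and $2M$ letters separating consecutive ones, so that $a_1$ is among the first $M$ letters of $w$ and at most $2M$ letters of $z$ follow $a_m$. Let $s_l$ and $Z_l$ be the type and the wall of $a_l$, and let $g_l$ be the prefix preceding $a_l$. Let $b_l\in g_l\cg_{N(s_l)}$ be the vertex from which the path first crosses $Z_l$. The $b_l$ occur in order along the path. Put $g_{m+1}=b_{m+1}=z$ and $d_l=|g_l^{-1}b_l|$. We show that
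\begin{equation}\label{e:div}
|b_l^{-1}b_{l+1}|\ge d_l-(2M+1)-\kappa .
\end{equation}

For $l=m$ this is the triangle inequality, so let $l<m$. A wall meeting both $Z_l$ and $Z_{l+1}$ meets all the intervening walls of the chain. Since the word is spread, the types of such walls form a clique.

The $d_l$ walls separating $g_l$ from $b_l$ all meet $Z_l$. Any two of them of the same type $u$ are separated by a third, whose type is neither equal nor adjacent to $u$. If the first two met $Z_{l+1}$, then so would the third, which is impossible. Hence at most $\kappa$ of these $d_l$ walls meet $Z_{l+1}$, and so at most $\kappa$ separate $g_{l+1}$ from $b_{l+1}$. At most $2M+1$ separate $g_l$ from $g_{l+1}$. The others separate $b_l$ from $b_{l+1}$, which proves \eqref{e:div}.

Let $i$ be the first index with $d_i\le\sqrt{|y|}$. By \eqref{e:div}, the path from $1$ to $b_i$ has length at least $(i-1)(\sqrt{|y|}-O(1))$. Being a quasi-geodesic, it has length $O(|b_i|+1)=O(|y|+i)$. Thus $i=O(\sqrt{|y|})$, and $b_i$ is within $O(\sqrt{|y|})$ of $y$. This proves the claim.

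By convexity of the metric on $B'$, the geodesics $[1,y]$ and $[1,z]$ are within $O(t/\sqrt{|y|})$ of each other at time $t$. This gives (1).

Letting $|z|\to\infty$, we see that the prefix of length $r$ is within $O(\sqrt r)$ of the ray from $1$ to the limit point. The nearest points on the ray for successive prefixes are $O(\sqrt r)$ apart. So if two words have the same limit, the prefix of length $r$ of the first is within $O(\sqrt r)$ of some prefix of the second, which must have length $r+O(\sqrt r)$. Multiplication by one letter inserts, deletes or replaces one letter of a reduced word. This gives (2).
\end{proof}

\subsection{A criterion for Menger boundary}

For a subcomplex $K\subseteq X$, let $\widehat K$ be the complex whose simplices are the sets of letters with distinct types forming a simplex of $K$. For vertex sets $A$ and $\sigma$, let $A(\sigma)$ be the set of vertices of $A$ which are neither in $\sigma$ nor adjacent to any vertex of $\sigma$.

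Let $Y\subseteq X$ be a subcomplex containing all simplices with fewer than $k$ vertices, and let $A_0,A_1$ be disjoint vertex sets. Their subscripts are read modulo $2$. Consider the following conditions.
\begin{enumerate}[(M1)]
\item If $i\in\{0,1\}$, $\rho\in Y$, and $\sigma$ is a set of at most $\kappa+2$ vertices outside $\rho$, then $\widehat K$ is $(k-1)$-connected for $K=Y[\rho\cup A_i(\sigma)]$.
\item For each $k$-clique $\rho\notin Y$ there is an independent set $S\subseteq N(\rho)$ such that $|S|\ge2$, $N(S)=\rho$, the group $\cg_S$ is not infinite dihedral, and $\rho'\cup\{s\}\in Y$ for all $s\in S$ and $\rho'\subsetneq\rho$.
\end{enumerate}
Condition (M1) implies that $G$ is not complete.

\begin{theorem}\label{t:criterion}
If \textup{(M1)} and \textup{(M2)} hold and $\vcd\cg=k+1$, then $\bd\cong\mu^k$.
\end{theorem}

We use Bestvina's characterization \cite{b88}. A compact metric space is homeomorphic to $\mu^k$ if and only if it is $k$-dimensional, $(k-1)$-connected and locally $(k-1)$-connected, and any two maps of a $k$-disk into it can be approximated by maps with disjoint images.

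The main step is to push a skeleton of $B$ to infinity. For paths, such constructions go back to Bestvina and Mess \cite{bm} and, for right-angled Coxeter groups, to Mihalik, Ruane and Tschantz \cite{mrt}. Let $F_r$ be the union of the blocks in $B^k$ which have type in $Y$ and level at least $r$.

\begin{proposition}\label{p:push}
Assume \textup{(M1)}. For $e\in\{0,1\}$ there is a retraction $\Psi_e:F_0\cup\bd\to\bd$ with the following properties.
\begin{parts}
\item Each point of $\Psi_e(F_0)$ is the limit of a spread word in which, for all large $m$, all but $O(1)$ of the letters in positions $2^m,\dots,2^{m+1}$ have type in $A_{m+e}$.
\item Let $Z\subseteq B$ be a closed set which misses every block of level at least $r$ with type in $Y$, and let $\bar Z$ be its closure in $\bar B$. Let $f$ map a compact polyhedron to $F_r$. If $\Psi_ef$ has image in $\bd-\bar Z$ and is null-homotopic there, then $f$ is null-homotopic in $B-Z$.
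\end{parts}
\end{proposition}

\begin{proof}
List the pairs of distinct nonadjacent vertices, and repeat the list periodically. Cut the nonnegative integers into consecutive intervals of length $(k+2)\kappa$. If $r$ lies in the $m$th interval, let $\Pi(r)$ be the $m$th pair. For a block $c=c(y,\rho)$ of $F_0$ of level $r$, put
\[
A(c)=A_{\lfloor\log_2(r+1)\rfloor+e}\big((\In(y)\cup\Pi(r))-\rho\big),
\qquad K(c)=Y[\rho\cup A(c)].
\]
The complex $K(c)$ avoids $\In(y)$, and for fixed $y$ it increases with $\rho$. Let $\Delta(c)$ be the union of the blocks $c(y,\tau)$ with $\tau\in K(c)$. Let $E(c)$ be the union of their faces which do not contain $y$.

\smallskip\noindent\emph{Raising the level.}
We can identify $\Delta(c)$ with the contractible space
\[
\Big\{(t_s)\in\prod_s\cone\Gamma_s:\{s:t_s\ne1\}\in K(c)\Big\}.
\]
Then $E(c)$ is covered by the sets $\{t_s=x\}$, where $x$ is a letter of type $s$. Each nonempty intersection of these sets is contractible, since the remaining coordinates can be contracted to $1$. The nerve of the cover is $\widehat{K(c)}$. By (M1), $E(c)$ is $(k-1)$-connected, and hence so is $E(c)\cap B^k$.

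We define a retraction $\phi_r:F_r\to F_{r+1}$ which takes each block $c$ of level $r$ into $E(c)\cap B^k$. Proceed by induction on $\dim c$. The map is already defined on $\partial c$, with values in $E(c)\cap B^k$. Since $\dim\partial c\le k-1$, it extends over the cone $c$. Put $\psi_r=\phi_{r-1}\cdots\phi_0:F_0\to F_r$.

\smallskip\noindent\emph{Convergence.}
Let $x$ lie in a block $c_0$ of $F_0$. Given $c_j=c(y_j,\rho_j)$, choose a block $c_{j+1}$ of $E(c_j)\cap B^k$ which contains $\psi_{|y_j|+1}(x)$. Then $\psi_r(x)=x$ for $r\le|y_0|$, and $\psi_r(x)\in c_{j+1}$ for $|y_j|<r\le|y_{j+1}|$.

We have $y_{j+1}=y_jx_j$ with $1\le|x_j|\le\kappa$, and the word $y_0x_0x_1\cdots$ is reduced. The set of types in $x_j$ and the set $\rho_{j+1}$ are disjoint subsets of $\rho_j\cup A(c_j)$.

Fix $j$, and consider a letter of $x_m$ of type $s$, where $m\ge j$. Either $s\in A(c_l)$ for some $l$ with $j\le l\le m$, or $s\in\rho_j\cap\dots\cap\rho_m$. In the first case call the letter \emph{new at step $l$}. Since $s\notin\rho_{m+1}$, the second case occurs at most once for each $s\in\rho_j$. Thus
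\begin{equation}\label{e:new}
\text{all but at most $k$ letters of $x_jx_{j+1}\cdots$ are new at some step $l\ge j$.}
\end{equation}

If a letter is new at step $l$, its type is adjacent to no vertex of $\In(y_l)$. So it cannot be moved in front of any letter of $y_l$. Its type is also adjacent to no vertex of $\Pi(|y_l|)-\rho_l$. This set is nonempty, because $\rho_l$ is a clique.

Each of our intervals beyond $|y_0|$ contains $|y_j|,\dots,|y_{j+k+1}|$ for some $j$. By \eqref{e:new}, we can select a letter of $x_j\cdots x_{j+k}$ which is new at a step $l\ge j$. The selected letters, one for each interval, form a chain. This chain shows that $y_0x_0x_1\cdots$ is $M$-spread beyond $y_0$, with $M$ independent of $x$.

By Lemma~\ref{l:spread}\,(1), the maps $\psi_r$ converge uniformly to a map $\Psi_e:F_0\to\bd$, and the distance from $x$ to $\Psi_e(x)$ tends to $0$ as $x$ approaches $\bd$. So $\Psi_e$ extends continuously by the identity on $\bd$. Statement (1) follows from \eqref{e:new} and the definition of $A(c)$.

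\smallskip\noindent\emph{Proof of (2).}
Assign $\Delta(c)$ to each block $c$ of $F_t$ of level $t$, and assign each block of higher level to itself. This is a contractible carrier for both $\phi_t$ and the inclusion of $F_t$. Hence $f$ is homotopic to $\psi_tf$ in $B-Z$ for every $t\ge r$. For large $t$, the maps $\psi_tf$ and $\Psi_ef$ are close, and so they are homotopic in the ANR $\bar B-\bar Z$. Finally, $B-Z\to\bar B-\bar Z$ is a homotopy equivalence, because $\bd$ is a $Z$-set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
We first extend $\Psi_0$ and $\Psi_1$ over $B^k$. Fix a preferred letter $a_s$ of each type. For each $k$-clique $\rho\notin Y$, take $S=\{s_1,\dots,s_m\}$ as in (M2), and put $h_0=a_{s_1}\cdots a_{s_m}$. If $m\ge3$, put $h_1=a_{s_1}a_{s_2}h_0$. If $m=2$, obtain $h_1$ from $h_0$ by replacing one letter with another of the same type. This is possible because $\cg_S$ is not dihedral.

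Let $c=c(y,\rho)$. The clique $\In(y)$ contains at most one element of $S$. So, after a cyclic permutation of $h_e$, the word $yh_eh_e\cdots$ is reduced. Its letters after $y$ form a chain. Since $N(S)$ is a clique, the word is $|h_e|$-spread beyond $y$. Let $\xi$ be its limit.

The word $h_eh_e\cdots$ traces a ray $R$ in the tree $B_S$. By (M2), the tube $\partial c\times R$ lies in $F_0$. Its closure in $\bar B$ is a cone on $\partial c$ with vertex $\xi$. Map $c$ onto this cone, fixing $\partial c$, and then apply $\Psi_e$. By Lemma~\ref{l:spread}\,(1), the diameter of the cone tends to $0$ as $|y|\to\infty$. We thus obtain continuous retractions
\[
\Psi_e:B^k\cup\bd\to\bd .
\]

We claim that $\Psi_0(B^k)$ and $\Psi_1(B^k)$ are disjoint. Each point of these sets is the limit of a word as in Proposition~\ref{p:push}\,(1) or of an eventually periodic word as above. For a word of the first kind, the proportion of letters of type in $A_0$ in successive dyadic intervals alternates between $o(1)$ and $1-o(1)$, and the phase determines $e$. For a word of the second kind, every letter has a limiting frequency. The letters of positive frequency are all preferred and equally frequent exactly when $e=0$. The claim now follows from Lemma~\ref{l:spread}\,(2).

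It remains to check Bestvina's conditions. The dimension of $\bd$ is $k$ by Proposition~\ref{p:known}\,(2).

Let $f:S^j\to\bd$, with $j<k$. As $\bar B$ is an absolute retract, $f$ extends to a map $D^{j+1}\to\bar B$, whose image is small if that of $f$ is. As $\bd$ is a $Z$-set, we may assume that the open disk maps to $B$. Move the map of the open disk a bounded distance into $B^k$. By Proposition~\ref{p:known}\,(1), this preserves both continuity on the closed disk and smallness. Composing with $\Psi_0$ shows that $\bd$ is $(k-1)$-connected and locally $(k-1)$-connected.

In the same way, any maps $f_0,f_1:D^k\to\bd$ can be approximated by maps $f_0',f_1'$ into $B^k$. Then $\Psi_0f_0'$ and $\Psi_1f_1'$ approximate $f_0$ and $f_1$ and have disjoint images.
\end{proof}

\subsection{Obstructions}

The first statement below is a higher-dimensional form of an obstruction to local connectedness due to Mihalik and Ruane \cite{mr}.

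\begin{proposition}\label{p:obstruct}
Assume \textup{(M1)}. In \textup{(1)} and \textup{(2)}, let $\rho\notin Y$ be a $k$-clique such that $S=N(\rho)$ is independent and $|S|\ge2$.
\begin{parts}
\item If $N(S)\ne\rho$, then $\bd$ is not locally $(k-1)$-connected.
\item If $k=1$, $N(S)=\rho$ and $\cg_S$ is infinite dihedral, then $\bd\not\cong\mu^1$.
\item If $Y=X$ and $\pi_1(X)\ne1$, then $\bd$ is not simply connected.
\end{parts}
\end{proposition}

\begin{proof}
Let $c$ be a block of type $\rho$. The set $Z(c)$ misses all blocks with type in $Y$. By excision, $H_k(B,B-Z(c))\cong H_k(c,\partial c)\ne0$. Since $B$ is contractible, the inclusion of $\partial c$ is not null-homotopic in $B-Z(c)$.

(1) Take $u\in N(S)-\rho$. Since $u\notin S$, some $u'\in\rho$ is not adjacent to $u$. Let $g$ be the product of a letter of type $u$ and a letter of type $u'$. Then $g$ has infinite order and centralizes $\cg_S$. Let $\xi=\lim_{j\to\infty}g^j$, and let $\Lambda\subseteq\bd$ be the limit set of $\cg_S$.

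The union of the axes of $g$ in $B'$ is a product $C\times\mathbb R$. The group $\cg_S$ preserves it and acts on the second factor by translations \cite[Thm.~II.6.8]{bh}. These translations are trivial, because $\cg_S$ is generated by torsion elements. Hence $\xi\notin\Lambda$.

Put $c_j=g^jc(1,\rho)$. The set $Z(c_j)$ is at finite Hausdorff distance from $g^j\cg_S=\cg_Sg^j$, so its limit set is $\Lambda$. The sets $\Psi_0(\partial c_j)$ converge to $\xi$. If $\bd$ were locally $(k-1)$-connected, then $\Psi_0|\partial c_j$ would be null-homotopic in $\bd-\Lambda$ for large $j$. This contradicts Proposition~\ref{p:push}\,(2).

(2) Let $c=c(1,\rho)$. The limit set $\Lambda$ of $Z(c)$ consists of two points, which are limits of periodic spread words. By Lemma~\ref{l:spread}\,(2) and Proposition~\ref{p:push}\,(1), $\Psi_0(\partial c)$ misses $\Lambda$. By Proposition~\ref{p:push}\,(2), $\bd-\Lambda$ is not path-connected. The complement of a finite set in $\mu^1$ is path-connected.

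(3) Let $s_1,\dots,s_m$ be an essential edge loop in $X$, and choose letters $a_i$ of type $s_i$. The elements $a_1,\,a_1a_2,\,a_2,\,a_2a_3,\dots$ trace a loop in $F_1$. Geodesic projection from $B-\{1\}$ to the link of $1$, which is $X$, takes it to the given loop. Now apply Proposition~\ref{p:push}\,(2) with $Z=\{1\}$ and $r=1$.
\end{proof}

\section{Random flag complexes}\label{s:flag}

Now let $G\sim G(n,p)$. Split $[n]$ into two sets $A_0$ and $A_1$ whose sizes differ by at most one. A complex is \emph{$j$-acyclic} if its reduced integral homology vanishes in degrees at most $j$.

Near the threshold, many $k$-cliques have no common neighbor in $A_0$, so (M1) fails for $Y=X$. This is why a subcomplex $Y$ is needed.

\begin{theorem}\label{t:flag}
Fix $k\ge1$ and $\delta>0$, and suppose $np^k\ge\frac{k+1}2\log n$ and $p\le n^{-\delta}$. Then w.h.p.\ there is a subcomplex $Y\subseteq X$, containing all simplices with fewer than $k$ vertices, with the following properties.
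\begin{parts}
\item Let $|\sigma|\le\kappa+2$, $i\in\{0,1\}$ and $A_i(\sigma)\subseteq W\subseteq[n]-\sigma$, and put $K=Y[W]$. Then $K$ and $\widehat K$ are $(k-1)$-acyclic. If $k\ge3$, they are also simply connected.
\item For each $k$-clique $\rho\notin Y$ there is an independent set $S\subseteq N(\rho)$ with $|S|\ge\min\{|N(\rho)|,k+2\}$, such that $\rho'\cup\{s\}\in Y$ for all $s\in S$ and $\rho'\subsetneq\rho$. Moreover, $N(S)=\rho$ if and only if $|S|>k$.
\item No $k$-clique with at most $k+1$ common neighbors lies in $Y$. If $np^k\ge\log^2n$, then $Y=X$.
\end{parts}
\end{theorem}

The proof occupies \S\S\ref{ss:Y}--\ref{ss:end}. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-a})$ for every $a$.

Since $p\le n^{-\delta}$, the clique number is w.h.p.\ bounded. All sets called $\sigma,\pi,\pi'$ below have bounded size, and each assertion about them is made for every fixed bound. There are polynomially many such sets, so an assertion which holds w.o.p.\ for each of them holds w.o.p.\ for all of them.

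\subsection{The subcomplex $Y$}\label{ss:Y}

Put $q=p/(4k+1)$ and $D=\sqrt{\log n}$. A \emph{$q$-random set} contains each vertex independently with probability $q$. We generate $G$ in rounds,
\[
G_0\subseteq G_1\subseteq\dots\subseteq G_k\subseteq G.
\]
First take $G_0\sim G(n,q)$. In round $j$, each vertex $v$ chooses two new independent $q$-random sets $U_v,U_v'$ and is joined to their other members. The result is $G_j$. The edges of $G_k$ are independent and have probability at most $p$, and we add further independent edges to obtain $G$. Write $N_0(\pi)$ for the set of common neighbors of $\pi$ in $G_0$.

A set $\pi$ of $k$ vertices, not necessarily a clique, is \emph{bad} if $|N_0(\pi)\cap A_i|<2D$ for some $i$. Sets of other sizes are never bad. Let $Y$ consist of the cliques of $G$ which have no bad subset. By Chernoff's inequality, w.o.p.
\begin{equation}\label{e:chernoff}
|N_0(\pi)\cap A_i|\ge\tfrac13nq^{|\pi|}\qquad\text{whenever }np^{|\pi|}\ge\log^2n .
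\end{equation}
This applies in particular when $|\pi|<k$. Statement (3) of Theorem~\ref{t:flag} follows.

Call a set $\alpha$ \emph{clean over} $\pi'$ if $\alpha\cap\pi'=\emptyset$ and no bad subset of $\pi'\cup\alpha$ meets $\alpha$. A disjoint union $\alpha\cup\beta$ is clean over $\pi'$ exactly when $\alpha$ is clean over $\pi'$ and $\beta$ is clean over $\pi'\cup\alpha$.

Fix $\sigma$ and $i$, and put $A=A_i(\sigma)$. A pair $\pi\subseteq\pi'$ is \emph{admissible} if $|\pi|\le k$, $\pi\cap\sigma=\emptyset$, and $\pi$ is not bad. For such a pair define the complex
\[
L_j(\pi,\pi')=\{\alpha\subseteq A\cap N_0(\pi):\alpha\text{ is a clique of $G_j$, clean over }\pi'\}.
\]
It increases with $j$ and decreases as $\pi$ and $\pi'$ grow. Put $L_{-1}(\pi,\pi')=\{\emptyset\}$.

\begin{lemma}\label{l:ext}
There is a constant $\gamma>0$ for which the following hold.
\begin{parts}
\item Fix $t\ge1$, and let $|\pi|\le k$, $s\notin\pi$ and $|\eta|=k-1$. With probability $1-O(n^{-\gamma t})$, both $N(\pi\cup s)$ and $\{w\in N(\pi):\eta\cup w\text{ is bad}\}$ have at most $t+n^{1-\gamma}p^{|\pi|}$ elements.
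\item W.o.p., for every admissible pair, $L_0(\pi,\pi')$ has at least $D$ vertices. If $|\pi|<k$, it has at least $\frac14nq^{|\pi|}$.
\end{parts}
\end{lemma}

\begin{proof}
Let $R\supseteq\eta$ be a set of bounded size, and let $w_1,\dots,w_t\in R-\eta$ be distinct. Reveal all random choices except those for the pairs joining some $w_l$ to $[n]-R$. Suppose \eqref{e:chernoff} holds for $\eta$. Then the numbers of $G_0$-neighbors of the $w_l$ in the two sets $(N_0(\eta)\cap A_i)-R$ are independent binomial variables, with means at least $\frac14nq^k=\Omega(\log n)$. Since $D=o(\log n)$, Chernoff's inequality gives a constant $\gamma>0$, independent of $t$, such that
\begin{equation}\label{e:bad}
\Pr[\mathcal E\text{, and every $\eta\cup w_l$ is bad}]\le n^{-2\gamma t}\Pr[\mathcal E]+O(n^{-a})
\end{equation}
for every $a$ and every event $\mathcal E$ determined by the revealed choices. We may assume $2\gamma\le\delta$.

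It follows that each of the two counts in (1) has $t$th factorial moment $O((n^{1-2\gamma}p^{|\pi|})^t)$. Markov's inequality gives (1).

For (2), start with $N_0(\pi)\cap A_i$. Discard the vertices which lie in $\sigma$, have a neighbor in $\sigma$, or are not clean over $\pi'$. By (1), except with probability $O(n^{-\gamma t})$, we discard $O(t+n^{1-\gamma}p^{|\pi|})$ vertices. If $np^{|\pi|}\ge\log^2n$, this is negligible compared with \eqref{e:chernoff}. Otherwise $|\pi|=k$, and we discard $O(t)$ out of at least $2D$ vertices. Since $t$ is arbitrary, (2) follows.
\end{proof}

\subsection{Filling cycles}

For $0\le j\le k$, consider the following property.
\begin{itemize}
\item[$(\mathrm P_j)$] For each admissible pair with $|\pi|\le k-j$, every reduced $(j-1)$-cycle of $L_{j-1}(\pi,\pi')$ bounds in $L_j(\pi,\pi')$.
\end{itemize}
Property $(\mathrm P_0)$ says that $L_0(\pi,\pi')$ has a vertex, so it holds w.o.p.

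Call a complex $K$ with vertices in $[n]-\pi$ \emph{$j$-saturated for} $(\pi,\pi')$ if the following holds. For each $\rho\in K$ with $|\pi\cup\rho|\le k$, the pair $(\pi\cup\rho,\pi'\cup\rho)$ is admissible, and the join $\rho*L_j(\pi\cup\rho,\pi'\cup\rho)$ lies in $K$.

\begin{lemma}\label{l:move}
Let $|\pi|+j\le k$.
\begin{parts}
\item If $(\mathrm P_0),\dots,(\mathrm P_{j-1})$ hold and $K$ is $(j-1)$-saturated for $(\pi,\pi')$, then every reduced $(j-1)$-cycle of $K$ is homologous in $K$ to a cycle of $L_{j-1}(\pi,\pi')$.
\item If $(\mathrm P_0),\dots,(\mathrm P_j)$ hold and $K$ is $j$-saturated for $(\pi,\pi')$, then $K$ and $\widehat K$ are $(j-1)$-acyclic.
\end{parts}
\end{lemma}

\begin{proof}
Abbreviate $L_l(\pi\cup\rho,\pi'\cup\rho)$ to $L_l(\rho)$, and grade augmented chain complexes by the number of vertices. Consider the tensors $\rho\otimes\alpha$ with $\rho\in K$, $|\rho|\le j$ and $\alpha\in L_{j-1}(\rho)$. Since $L_{j-1}(\rho)$ decreases as $\rho$ grows, they span a subcomplex of the tensor product. The join $\rho\otimes\alpha\mapsto\rho*\alpha$ is a chain map from this subcomplex to the chains of $K$.

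Given a $(j-1)$-cycle $z$, put $z_0=z\otimes\emptyset$. Suppose that $l<j$ and that $z_0$ is homologous to
\[
z_l=\sum_{|\rho|=j-l}\rho\otimes a_\rho,
\]
where each $a_\rho$ is an $(l-1)$-chain of $L_{l-1}(\rho)$. Since $z_l$ is a cycle of a single bidegree, each $a_\rho$ is a cycle. As $|\pi\cup\rho|\le k-l$, property $(\mathrm P_l)$ gives $a_\rho=\partial b_\rho$ with $b_\rho$ in $L_l(\rho)$. Then $z_l$ is homologous to $z_{l+1}=\pm\sum\partial\rho\otimes b_\rho$, which has the same form. The image of $z_j$ is the cycle required in (1).

For (2), apply (1) and then $(\mathrm P_m)$ to the $(m-1)$-cycles, for each $m\le j$. To treat $\widehat K$, embed $K$ in it by choosing one letter of each type. The same proof then applies, with $L_l(\rho)$ defined from the types of the letters in $\rho$.
\end{proof}

The next lemma is the central step of this section. Its passage from prime fields to $\zz$, by means of a bound on torsion, follows Hoffman, Kahle and Paquette \cite{hkp}.

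\begin{lemma}\label{l:fill}
W.o.p.\ $(\mathrm P_j)$ holds for $0\le j\le k$.
\end{lemma}

\begin{proof}
Let $j\ge1$. Condition on $G_{j-1}$ and on all random choices for pairs meeting $\sigma$. This determines $A$. By induction we may assume Lemma~\ref{l:ext}\,(2) and $(\mathrm P_0),\dots,(\mathrm P_{j-1})$, with a larger bound on $|\pi'|$. The choices of round $j$ inside $A$ are still independent.

Fix an admissible pair with $|\pi|\le k-j$, and put $K=L_{j-1}(\pi,\pi')$. This complex has $m\ge\frac14nq^{k-j}$ vertices. For each vertex $v$ of $K$, put
\[
K_v=L_{j-1}(\pi,\pi'\cup v)\subseteq K .
\]
Since $K$ is $(j-1)$-saturated for $(\pi,\pi'\cup v)$, Lemma~\ref{l:move}\,(1) shows that $\wH_{j-1}(K_v)\to\wH_{j-1}(K)$ is onto.

\smallskip\noindent\emph{Step 1: a cycle for each face.}
For $\rho\in K_v$, the complex $K_v[N_0(v)\cup\rho]$ is $(j-1)$-saturated for $(\pi\cup v,\pi'\cup v)$. So it is $(j-2)$-acyclic, by Lemma~\ref{l:move}\,(2). By induction on $|\rho|\le j-1$, we can therefore choose chains $h(\rho)$ in these complexes with $\partial h(\rho)=\rho-h(\partial\rho)$.

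For a $(j-1)$-simplex $\tau$ of $K_v$, put $z_v(\tau)=\tau-h(\partial\tau)$. This is a cycle of $K_v[N_0(v)\cup\tau]$, and the linear map $z_v$ is the identity on cycles. If $\tau\subseteq U_v\cup U_v'$, then the cone $v*z_v(\tau)$ is a chain of $L_j(\pi,\pi')$, so $z_v(\tau)$ bounds there.

\smallskip\noindent\emph{Step 2: the effect of one vertex.}
Let $\ell$ be a prime, and let $Q$ be a quotient of $\wH_{j-1}(K)\otimes\mathbb F_\ell$. Write $f(\tau)$ for the image of $z_v(\tau)$ in $Q$. The vectors $f(\tau)$ span $Q$, and $f$ vanishes on boundaries. We claim that
\begin{equation}\label{e:decay}
\ex\dim\operatorname{span}\{f(\tau):\tau\subseteq U_v\cup U_v'\}\ge\tfrac14Dq^j\dim Q .
\end{equation}

For a vertex set $U$, let $Q_U$ be the span of the $f(\tau)$ with $\tau\cap U\ne\emptyset$. Lemma~\ref{l:ext}\,(2), applied to $(\pi\cup\tau,\pi'\cup v\cup\tau)$, gives for each $\tau$ at least $D$ vertices $w\notin\tau$ with $\tau\cup w\in K_v$. If $U$ contains one of them, then $f(\partial(\tau\cup w))=0$ shows that $f(\tau)\in Q_U$.

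Let $U$ be the union of $J=\lceil1/(qD)\rceil\le2/(qD)$ independent $q$-random sets. Each $f(\tau)$ then lies in $Q_U$ with probability at least $1/2$. Choosing a basis of $Q$ among the $f(\tau)$, we get $\ex\dim Q_U\ge\frac12\dim Q$. The space $Q_U$ is the sum of the corresponding spaces for the $J$ sets. Therefore
\[
\ex\dim Q_{U_v}\ge\tfrac14Dq\dim Q.
\]
Given $U_v$, choose a basis of $Q_{U_v}$ among the $f(\tau)$ with $\tau$ meeting $U_v$. Each such $\tau$ lies in $U_v\cup U_v'$ with probability at least $q^{j-1}$. This proves \eqref{e:decay}.

\smallskip\noindent\emph{Step 3: iteration.}
Reveal $U_v$ and $U_v'$ for the vertices $v$ of $K$, one at a time. At each stage, let $H$ be the image of $\wH_{j-1}(K)$ in the homology of the part of $L_j(\pi,\pi')$ revealed so far. By \eqref{e:decay}, each vertex multiplies the expected dimension of $H/\ell H$ by at most $1-\frac14Dq^j$. So, from any starting stage and for any given $\ell$, the probability that $H/\ell H\ne0$ after $\lfloor m/2\rfloor$ more vertices is at most
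\[
n^j\exp\big(-\tfrac14Dq^j\lfloor m/2\rfloor\big)\le\exp\big(-\Omega(\log^{3/2}n)\big).
\]

Use the first half of the vertices with $\ell=2$. W.o.p.\ $H$ is then finite. It is a subgroup of the torsion in $\wH_{j-1}$ of a complex with at most $n$ vertices. Hadamard's inequality, applied to the minors of the boundary matrix, gives $|H|\le(j+1)^{n^j}$. Thus $|H|$ has $O(n^j)$ prime divisors. Apply the estimate to each of these primes, using the second half of the vertices. W.o.p.\ we end with $H=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:flag}}\label{ss:end}

\begin{proof}[Proof of \textup{(1)}]
The complex $K=Y[W]$ is $k$-saturated for $(\emptyset,\emptyset)$. By Lemmas~\ref{l:move} and \ref{l:fill}, $K$ and $\widehat K$ are $(k-1)$-acyclic.

Now let $k\ge3$, and write $L_l(\pi)=L_l(\pi,\pi)$. Any two vertices $x,x'$ of $K$ have a common neighbor in $K$, namely a vertex of $L_0(\{x,x'\})$. So it suffices to contract an edge loop $x_1,\dots,x_m$ with $m\le5$.

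Choose $v\in A$ clean over $\{x_1,\dots,x_m\}$. The sets $\{v,x_l,x_{l+1}\}$ are not bad, so we can choose vertices $w_l$ of $L_0(\{v,x_l,x_{l+1}\})$. By $(\mathrm P_1)$, there is a path from $w_{l-1}$ to $w_l$ in $L_1(\{v,x_l\})$. The triangles $x_lx_{l+1}w_l$, together with the cones from $x_l$ on these paths, give a homotopy from the loop into the link of $v$. So the loop is null-homotopic. The same argument applies in $\widehat K$, using the types of the $x_l$.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
Put $\lambda=np^k$. By (3), we may assume $\lambda\le\log^2n$. The condition that $\rho'\cup\{s\}\in Y$ for all $\rho'\subsetneq\rho$ says that $s$ is clean over $\rho$.

By Lemma~\ref{l:ext}\,(1) and a union bound, there is a constant $C$ such that w.h.p.\ any $k+1$ vertices have at most $C$ common neighbors, and any $k$-set $\rho$ has at most $C$ common neighbors which are not clean over $\rho$. In particular, $G[N(\rho)]$ has maximum degree at most $C$.

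Put $C'=C+(C+1)(C+k+2)$. If $|N(\rho)|\ge C'$, then $N(\rho)$ contains an independent set $S$ of $C+k+2$ clean vertices. Since $|S|>C$, no vertex outside $\rho$ is adjacent to all of $S$, so $N(S)=\rho$.

If $|N(\rho)|=d<C'$, take $S=N(\rho)$. The expected number of $k$-cliques with exactly $d$ common neighbors is
\[
O\big(n^kp^{\binom k2}\lambda^de^{-\lambda}\big)=O\big(n^{(k+1)/2}\lambda^{(k-1)/2+d}e^{-\lambda}\big)\le(\log n)^{O(1)} .
\]
Condition on the event that a given $\rho$ is a clique with a given set $S=N(\rho)$. This event involves only pairs which meet $\rho$. The possible failures have the following conditional probabilities.
\begin{itemize}
\item $S$ spans an edge: $O(p)$.
\item Some $s\in S$ is not clean over $\rho$: $O(n^{-2\gamma})$, by \eqref{e:bad}.
\item $d>k$ and $N(S)\ne\rho$: $O(np^{k+1})=O(\lambda p)$.
\item $d\le k$ and $N(S)=\rho$: $O(e^{-\lambda})$.
\end{itemize}
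Each is at most a fixed negative power of $n$. So w.h.p.\ no clique fails.
\end{proof}

\subsection{Homology in high degrees}

The following lemma is essentially due to Newman \cite{newman}, who sharpened a theorem of Malen \cite{malen}. We include a proof because we need it for all full subcomplexes at once.

\begin{lemma}\label{l:top}
Fix $d\ge1$ and suppose $np^d\to0$. Then w.h.p., for every $W\subseteq[n]$, the group $H_i(X[W])$ vanishes for $i\ge d$ and is torsion-free for $i=d-1$.
\end{lemma}

\begin{proof}
It suffices to prove vanishing in degrees $i\ge d$ over every field. If $W$ is minimal with nonzero homology in degree $i$, then by Mayer--Vietoris every vertex link in $X[W]$ has nonzero reduced homology in degree $i-1$. Links are full subcomplexes, so we need only consider $i=d$. A flag complex with reduced homology in degree $d-1$ has at least $2d$ vertices \cite{k09}. Hence $G[W]$ has at least $d|W|$ edges.

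By minimality, $W$ is the vertex set of a $d$-cycle whose facets are connected through faces of codimension one. We can therefore list $W$ as follows. Start with a $d$-clique of the cycle. Go through the $d$-cliques on the listed vertices in order of appearance, and for each one append its unlisted common neighbors in $W$. Stop after $m=\min\{|W|,\lceil\log n\rceil\}$ vertices.

A union bound shows that w.h.p.\ every set of $r\le\lceil\log n\rceil$ vertices spans at most $(d+1)r$ edges. The listed graph then has bounded degeneracy, and so it has $O(m)$ cliques. Up to labels, it is determined by two pieces of data. The first is the nondecreasing sequence of indices of the cliques to which the vertices were attached, for which there are at most $C^m$ choices, with $C$ a constant. The second is the set of its remaining edges. If there are $x$ of these, the expected number of such lists is at most
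\[
C^mn^mp^{\binom d2+d(m-d)}(m^2p)^x=(Cnp^d)^m\,p^{-\binom{d+1}2}(m^2p)^x .
\]
For $m=\lceil\log n\rceil$, the sum over $x$ is $O(n^d(Cnp^d)^{m-d})=o(1)$. For $m=|W|$, we have $x\ge\binom{d+1}2$, and the sum over $m$ and $x$ is $O\big(\sum_mm^{d(d+1)}(Cnp^d)^m\big)=o(1)$.
\end{proof}

\section{Random graph products of finite groups}\label{s:main}

Let $\cg$ be the graph product over $G\sim G(n,p)$. Write $d_k(G)$ for the least number of common neighbors of a $k$-clique of $G$.

\begin{theorem}\label{t:local}
Fix $k\ge1$, and suppose $np^k\ge\frac{k+1}2\log n$ and $np^{k+1}\to0$. Then the following hold w.h.p.
\begin{parts}
\item If $d_k(G)\ge2$, then $\cg$ is a virtual duality group of dimension $k+1$. Otherwise it is not a rational duality group of that dimension.
\item Suppose that $k\ge3$, or that $k=1$ and all $\Gamma_s$ have order at least $3$. If $d_k(G)\ge k+1$, then every CAT(0) boundary of $\cg$ is homeomorphic to $\mu^k$. Otherwise none is.
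\item Suppose that $k=1$. If $d_1(G)\ge3$, then every CAT(0) boundary of $\cg$ is homeomorphic to $\mu^1$. If $d_1(G)\le2$ and all $\Gamma_s$ have order $2$, then none is.
\end{parts}
\end{theorem}

\begin{proof}
Assume the conclusions of Theorem~\ref{t:flag}, and those of Lemma~\ref{l:top} with $d=k+1$.

(1) Suppose $d_k(G)\ge2$, and let $\sigma\in X$. The complex $Y-\sigma$ is $(k-1)$-acyclic and contains the $(k-2)$-skeleton of $X-\sigma$. Let $\rho\notin Y$ be a $k$-clique in $X-\sigma$. Its independent set $S$ has at least two elements, so some $s\in S$ lies outside the simplex $\sigma$. The other facets of $\rho\cup s$ lie in $Y-\sigma$. Thus every $(k-1)$-cycle of $X-\sigma$ is homologous to a cycle of $Y-\sigma$, and $X-\sigma$ is $(k-1)$-acyclic.

By Lemma~\ref{l:top}, the reduced homology of $X-\sigma$ is then free and concentrated in degree $k$. Proposition~\ref{p:known}\,(3) gives duality. The second sentence of (1) is Lemma~\ref{l:two}.

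(2) Condition (M1) follows from Theorem~\ref{t:flag}\,(1) and the Hurewicz Theorem. If $d_k(G)\ge k+1$, then (M2) follows from Theorem~\ref{t:flag}\,(2), and $\vcd\cg=k+1$ by (1). So Theorem~\ref{t:criterion} applies.

If $d_k(G)\le1$, then $\bd\not\cong\mu^k$ by Lemma~\ref{l:two}. Finally, suppose a $k$-clique $\rho$ has $2\le|N(\rho)|\le k$. By Theorem~\ref{t:flag}, $\rho\notin Y$, the set $S=N(\rho)$ is independent, and $N(S)\ne\rho$. By Proposition~\ref{p:obstruct}\,(1), $\bd$ is not locally $(k-1)$-connected.

(3) If $d_1(G)\ge3$, then each set $S$ in Theorem~\ref{t:flag}\,(2) has at least three elements, and Theorem~\ref{t:criterion} applies as before. For the second assertion, use Lemma~\ref{l:two} if $d_1(G)\le1$ and Proposition~\ref{p:obstruct}\,(2) if $d_1(G)=2$.
\end{proof}

For $m\ge1$, consider the condition
\begin{equation}\tag{$\mathrm T_m$}
np^{k+1}\to0\quad\text{and}\quad np^k-\tfrac{k+1}2\log n-\big(\tfrac{k-1}2+m\big)\log\log n\to\infty .
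\end{equation}

\begin{theorem}\label{t:threshold}
Fix $k\ge1$ and let $p\to0$.
\begin{parts}
\item $\cg$ is w.h.p.\ a virtual duality group of dimension $k+1$ if and only if $(\mathrm T_1)$ holds. The same is true for rational duality.
\item Suppose that $k\ge3$, or that $k=1$ and all $\Gamma_s$ have order at least $3$. Then w.h.p.\ every CAT(0) boundary of $\cg$ is homeomorphic to $\mu^k$ if and only if $(\mathrm T_k)$ holds.
\item Suppose that $k=1$. If $(\mathrm T_2)$ holds, then w.h.p.\ every CAT(0) boundary of $\cg$ is homeomorphic to $\mu^1$. For right-angled Coxeter groups, $(\mathrm T_2)$ is also necessary.
\end{parts}
In \textup{(2)} and \textup{(3)}, ``every'' may be replaced by ``some''.
\end{theorem}

\begin{proof}
We may pass to subsequences. Suppose first that $np^{k+1}$ is bounded away from $0$. The complete multipartite graph with $k+2$ parts of size $2$ is strictly balanced, with $k+1$ edges per vertex. Restrict $G$ to $\min\{n,\lceil p^{-k-1}\rceil\}$ vertices. By the Poisson limit theorem for subgraph counts \cite[Ch.~3]{jlr}, this graph then occurs with probability bounded away from $0$, and w.h.p.\ all these copies are induced. An induced copy gives a subgroup $\zz^{k+2}\le\cg$. This excludes rational duality in dimension $k+1$, and hence also $\bd\cong\mu^k$.

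If $np^k\to0$, then w.h.p.\ $\vcd\cg\le k$, by Lemma~\ref{l:top} and Proposition~\ref{p:known}\,(3). Again both conclusions fail.

So we may assume that $np^{k+1}\to0$ and that $\lambda=np^k$ is bounded away from $0$. We claim that w.h.p.\ $d_k(G)>m$ if and only if $(\mathrm T_m)$ holds. If $\lambda\ge\log^2n$, both statements are true. Otherwise, let $J$ be the number of $k$-cliques with at most $m$ common neighbors. Then
\[
\ex J=\Theta\big(n^kp^{\binom k2}\lambda^me^{-\lambda}\big)=\Theta\big(n^{(k+1)/2}\lambda^{(k-1)/2+m}e^{-\lambda}\big),
\]
which tends to $0$ exactly when $(\mathrm T_m)$ holds.

Given two distinct $k$-sets, count the vertices outside their union which are common neighbors of at least one of them. This number is binomial with mean $2\lambda-o(1)$. It is therefore at most $2m$ with probability $O(\lambda^{2m}e^{-2\lambda})$, independently of the edges inside the union. The expected number of pairs of $k$-cliques is $O(n^{2k}p^{k(k-1)})$, since $n^jp^{\binom j2}\ge1$ for $j\le k$. Hence $\ex J^2=\ex J+O((\ex J)^2)$. So $\Pr[J>0]$ is bounded away from $0$ whenever $\ex J$ is. This proves the claim.

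If $\lambda\ge\frac{k+1}2\log n$, the theorem now follows from Theorem~\ref{t:local}. If $\lambda<\frac{k+1}2\log n$, then $d_k(G)\le1$ with probability bounded away from $0$, and Lemma~\ref{l:two} applies.
\end{proof}

\begin{theorem}\label{t:two}
Suppose $n^{-1/2+\epsilon}\le p\le n^{-1/3-\epsilon}$ for a fixed $\epsilon>0$. Then w.h.p.\ $\cg$ is a virtual duality group of dimension $3$, but no CAT(0) boundary of $\cg$ is simply connected. In particular, none is homeomorphic to $\mu^2$.
\end{theorem}

\begin{proof}
Duality is Theorem~\ref{t:threshold}\,(1) with $k=2$. Theorem~\ref{t:flag}, applied with $k=1$, shows that (M1) holds w.h.p.\ for $k=1$ and $Y=X$. In this range of $p$, the group $\pi_1(X)$ is w.h.p.\ nontrivial, by a theorem of Babson \cite{babson}; see also \cite{cfh}. Now apply Proposition~\ref{p:obstruct}\,(3).
\end{proof}

\begin{remarks}
(a) Theorem~\ref{t:threshold} shows that for every $k\ge3$ there is a right-angled Coxeter group all of whose CAT(0) boundaries are homeomorphic to $\mu^k$.

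(b) Some cases are not settled here. For $k=2$, we have determined the exact range of duality, but we have shown that $\bd\not\cong\mu^2$ only in the range \eqref{e:dk}. For $k=1$, when only some of the $\Gamma_s$ have order $2$, we have placed the Menger threshold only between $(\mathrm T_1)$ and $(\mathrm T_2)$. As in \cite{dk}, the integer $k$ is fixed throughout.
\end{remarks}

\end{document}
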